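\documentclass[aps,prr,onecolumn]{revtex4-2}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{Critical supercurrent of supersolid stripes in spin-orbit-coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Supersolid stripes in spin-orbit-coupled Bose-Einstein condensates can carry a supercurrent, but the stability of this flow has been known only from one-dimensional numerics and a qualitative plane-wave argument. We solve the linear stability problem for weak Raman coupling, with and without detuning. We prove that the stripes exist and are dynamically stable against all perturbations, in one, two and three dimensions, up to a critical quasimomentum, which we obtain in closed form through second order in the coupling. Beyond it they decay by creating pairs of phonons, starting with a doubling of the stripe period. Without detuning the pair amplitude never vanishes, so the threshold is sharp. The formula reproduces all three reported numerical thresholds to within $0.02$, whereas the plane-wave argument errs by up to $0.16$.
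\end{abstract}

\maketitle

\section{Introduction}

Raman lasers can couple the spin and the momentum of the atoms in a Bose-Einstein condensate (BEC)~\cite{Lin}. At weak coupling a miscible condensate then forms density stripes~\cite{Ho,Li2012}. The stripes break gauge and translational symmetry and have two gapless modes~\cite{Li2013}. They have been observed~\cite{LiJR}, and their crystal excitations are now experimentally accessible~\cite{Hirthe}.

How much current can this supersolid sustain? Lyu, Chen, Zhu and Zhang~\cite{Lyu} constructed a family of current-carrying stripes numerically. For one set of interactions and one Raman coupling they found that, as the quasimomentum $k$ grows, the stripes lose first their energetic and then their dynamical stability. They attributed the dynamical instability to one constituent plane wave entering the unstable region of the plane-wave phase~\cite{Ozawa}. As they noted, this picture is not exact: it predicts an onset at $0.47$, and the computed value is $0.58$. They also expected, by analogy with optical lattices~\cite{Modugno}, that transverse motion would not alter the results qualitatively. Other studies treat stripes without a mass current. They include a perturbation theory of the ground state~\cite{MS}, stripes with a non-optimal period~\cite{Xia}, traveling stripes~\cite{MSh}, and sound propagation~\cite{Poli}. We know of no formula for the critical supercurrent, and no proof of dynamical stability beyond the Landau threshold.

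In this paper we provide both for weak Raman coupling $\Omega$. The dynamical threshold is
\begin{equation}
k_D^2=\frac{\xi^2}{4}+c^2-|\Gamma|\,\Omega+B\,\Omega^2+O(\Omega^3),
\label{main}
\end{equation}
where $\pi/\xi$ is the stripe period, $c$ is the slower sound velocity of the uncoupled mixture, and $\Gamma$ and $B$ are given explicitly. The mechanism is the phonon--antiphonon resonance known from optical lattices~\cite{Wu,Machholm,Taylor,Barontini}, and the expansion in $\Omega$ follows the approach of Ref.~\cite{MS}. Two things have to be added for a supersolid. Its two gapless modes could produce an earlier long-wave instability, as they do in traveling stripes~\cite{MSh}, and this must be excluded uniformly in the wave number. In addition, the lattice is formed by the condensate itself, so direct and interaction-mediated pair creation interfere and could cancel.

The paper is organized as follows. Section~\ref{model} constructs the stripes and sets up the stability problem. Section~\ref{zero} determines their stability without detuning. Section~\ref{det} includes the detuning and derives Eq.~(\ref{main}). Section~\ref{any} gives a bound on the current at arbitrary $\Omega$. Section~\ref{exp} discusses experiments, and Sec.~\ref{concl} concludes.

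\section{Theoretical model}
\label{model}

In the Raman recoil units of Ref.~\cite{Lyu}, the Gross-Pitaevskii (GP) equations are
\begin{equation}
i\partial_t\psi=(H_{\rm SOC}+H_{\rm int})\psi,\qquad
H_{\rm SOC}=-\frac12\nabla^2-i\sigma_z\partial_x+\frac\Omega2\sigma_x+\frac\delta2\sigma_z .
\end{equation}
Here $H_{\rm int}$ is diagonal with entries $\sum_l g_{jl}|\psi_l|^2$, $g_{11}=g_{22}=g$, and $\delta$ is the detuning. Space has one, two or three dimensions. A stripe of quasimomentum $k$ has the form
\begin{equation}
\psi_j=e^{-i\mu t}e^{i(k\mp\xi)x}f_j(x),\qquad f_j(x+\pi/\xi)=f_j(x).
\label{stripe}
\end{equation}
Whenever a sign depends on $j$, the upper one refers to $j=1$. Brackets $\langle\cdot\rangle$ denote spatial averages, and $\langle|f_1|^2+|f_2|^2\rangle=n_0$. Reflecting $x$ and exchanging the components maps $(k,\delta)$ to $(-k,-\delta)$. We therefore take $k\ge0$ and allow both signs of $\delta$.

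Let $\rho_j$ and $\theta_j$ be the density and phase of component $j$, and let $J_j=\rho_j(\theta_j'\pm1)$ be its current. With $R+iI=\Omega\psi_1^*\psi_2$, the stationary equations read
\begin{equation}
J_j'=\pm I,\qquad
\mu+\frac12=\pm\frac\delta2+\frac{J_j^2}{2\rho_j^2}-\frac{(\sqrt{\rho_j})''}{2\sqrt{\rho_j}}+\sum_l g_{jl}\rho_l+\frac{R}{2\rho_j}.
\label{hydro}
\end{equation}

Perturbations with Bloch momentum $q$, transverse momentum $q_\perp$ and frequency $\omega$ obey the Bogoliubov--de Gennes (BdG) equation
\begin{equation}
\Big[L(q)+\frac{q_\perp^2}{2}\Big]\Phi=\omega\tau\Phi,\qquad
L=\begin{pmatrix}\mathcal A&\mathcal B\\ \mathcal B^*&\mathcal A^*\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\label{bdg}
\end{equation}
Here $\Phi=(U,V)$, $\mathcal A=H_{\rm SOC}+H_{\rm int}-\mu+(g_{jl}\psi_j\psi_l^*)$ and $\mathcal B=(g_{jl}\psi_j\psi_l)$, with derivatives along $x$ only. A stripe is energetically stable if $L(q)\geq0$ for all $q$. It is dynamically stable if all frequencies are real. We call $(\Phi,\tau\Phi)$ the norm of a mode. The map $\mathcal K:(U,V)\mapsto(V^*,U^*)$ commutes with $L$ and reverses $\tau$ and $q$.

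Our stability proofs use a standard property of definite pencils.

\emph{Shift test. If $L(q)-\omega_0\tau\ge0$ for some real $\omega_0$, then all frequencies at this $q$ are real, for every $q_\perp$.}

Indeed, a mode with nonreal $\omega$ has zero norm. Hence $(\Phi,[L+q_\perp^2/2-\omega_0\tau]\Phi)=0$. The operator is nonnegative, so it annihilates $\Phi$. This forces $\omega=\omega_0$, a contradiction.

It is convenient to write a perturbation as $\delta\psi_j=\psi_jw_j$ with $w_j=a_j+ib_j$. We expand the grand-canonical energy density to second order and subtract the stationary equation tested against $|w_j|^2\psi_j$. The result is
\begin{align}
Q=\Big\langle&\sum_j\Big[\frac{\rho_j}{2}|w_j'|^2+J_j\,{\rm Im}(w_j^*w_j')\Big]+2\sum_{jl}g_{jl}\rho_j\rho_la_ja_l\nonumber\\
&-\frac R2|w_1-w_2|^2-I\,{\rm Im}(w_1^*w_2)\Big\rangle .
\label{Q}
\end{align}
For Bloch modes we allow complex $a_j$ and $h_j=ib_j$, and set $U_j=\psi_j(a_j+h_j)$ and $V_j=\psi_j^*(a_j-h_j)$. The Hermitian extension of $Q$ is then $\frac12(\Phi,L\Phi)$, and $\frac12(\Phi,\tau\Phi)=2\sum_j\langle\rho_j{\rm Re}\,a_j^*h_j\rangle$. Except in Sec.~\ref{any}, we absorb a factor $\langle\rho_j\rangle^{1/2}$ into $a_j$, $b_j$ and $h_j$.

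We now turn to weak coupling and assume
\begin{equation}
0<|g_{12}|<g,\qquad |\delta|<n_0(g-g_{12}).
\end{equation}
The period is held fixed along the family, as found in Ref.~\cite{Lyu}. We write $\xi=1+\zeta\Omega^2$ with $\zeta$ in any bounded interval, which includes the ground-state period~\cite{MS}.

At $\Omega=0$ the solution is a uniform mixture flowing with velocity $k$, with densities $n_j=n_0/2\mp\delta/[2(g-g_{12})]$. The matrix $\mathcal G_{jl}=g_{jl}\sqrt{n_jn_l}$ has eigenvalues $0<c^2<c_+^2$, with unit eigenvectors $\bm e$ and $\tilde{\bm e}=(-e_2,e_1)$. On plane waves $(a,h)\propto e^{ipx}$, the form $\frac12(\Phi,[L-\omega\tau]\Phi)$ has the matrix
\begin{equation}
\begin{pmatrix}p^2/2+2\mathcal G&kp-\omega\\ kp-\omega&p^2/2\end{pmatrix}.
\label{block}
\end{equation}
For $p\neq0$ it is positive definite exactly when $|\omega-kp|<\epsilon(p)$, where $\epsilon(p)=|p|\sqrt{c^2+p^2/4}$. We set $k_0=\epsilon(1)=\sqrt{c^2+1/4}$ and fix any $K$ with
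\begin{equation}
k_0<K<\epsilon(2)/2=\sqrt{1+c^2}.
\end{equation}
At $k=\epsilon(2)/2$ the Raman term drives a phonon resonantly and the expansion ends. Below, $0\le k\le K$. ``Small $\Omega$'' means $0<\Omega<\Omega_0$, where $\Omega_0$ is independent of $k$, $q$ and $q_\perp$.

To construct the stripes, we use $\xi x$ as the coordinate and seek $f_j$ in the periodic Sobolev space $H^2$, with real Fourier coefficients. The GP equations preserve this class. At $\Omega=0$ their linearization on the harmonic $p=2m\ne0$ is Eq.~(\ref{block}) with $\omega=0$, which is invertible because $k^2<m^2+c^2$. On the zeroth harmonic, the linearization in $(n_1,n_2,\mu)$ at fixed $n_0$ is invertible because $g\ne g_{12}$.

The implicit function theorem thus gives a locally unique, nodeless stripe for small $\Omega$, analytic in $(k,\zeta,\Omega)$. By uniqueness, $\Omega\to-\Omega$ amounts to a shift by half a period. Even harmonics are therefore even in $\Omega$, and odd harmonics are odd. With $\kappa=\sqrt{n_1n_2}$,
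\begin{align}
\rho_j&=n_j(1+\Omega r_j\cos2\xi x)+\Omega^2\nu_j+\dots,&
\theta_j&=(k\mp\xi)x+\Omega\varphi_j\sin2\xi x+\dots,\nonumber\\
J_j&=\langle J_j\rangle+\Omega n_j\eta_j\cos2\xi x+\dots,&
R+iI&=\Omega\kappa e^{2i\xi x}+\Omega^2R_2+\dots .
\label{expansion}
\end{align}
The dots stand for second harmonics of order $\Omega^2$ and terms of order $\Omega^3$. At first order, Eq.~(\ref{hydro}) gives
\begin{equation}
\eta_j=\mp\frac{\kappa}{2n_j},\qquad
(1-k^2)r_j+\sum_lg_{jl}n_lr_l=-\frac{\kappa}{2n_j}(1\mp k),\qquad
\varphi_j=\frac{\eta_j-kr_j}{2}.
\label{first}
\end{equation}
Averaging $J_j$, $R$ and Eq.~(\ref{hydro}) at second order gives
\begin{align}
&\frac{\langle J_j\rangle}{\langle\rho_j\rangle}=k+\Omega^2(r_j\varphi_j\mp\zeta)+O(\Omega^4),\qquad
R_2=\kappa\Big(\frac{r_1+r_2}{4}+\frac{\varphi_1-\varphi_2}{2}\Big),\nonumber\\
&\nu_1=-\nu_2=\frac{2k\zeta-\mu_1+\mu_2}{2(g-g_{12})},\qquad
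\mu_j=\varphi_j^2-\frac{r_j^2}{4}-\frac{\kappa r_j}{4n_j}+\frac{R_2}{2n_j}.
\label{second}
\end{align}
The density, current and Raman modulations act on the slow sound mode through the three vectors
\begin{equation}
\bm r=(r_1e_1,r_2e_2),\qquad \bm\eta=(\eta_1e_1,\eta_2e_2),\qquad
\bm s=\kappa(\bm d\cdot\bm e)\,\bm d,
\end{equation}
where $\bm d=(n_1^{-1/2},-n_2^{-1/2})$.

\section{Critical supercurrent without the detuning}
\label{zero}

Let $\delta=0$ and $\chi=n_0g_{12}>0$. The slow mode is then the spin mode, with $c^2=n_0(g-g_{12})/2$, and $c_+^2=c^2+\chi$. Equations~(\ref{first}) and (\ref{second}) give the total current
\begin{equation}
J=n_0k\Big\{1-\frac{\Omega^2}{8}\Big[\frac{1}{(1+c_+^2-k^2)^2}+\frac{1+c^2}{(1+c^2-k^2)^2}\Big]+O(\Omega^4)\Big\}.
\end{equation}
For small $\Omega$ the family has the following properties.

(1) It is energetically stable if and only if $k\le k_L$, where $k_L=c+O(\Omega^2)$.

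(2) There is a threshold $k_D>k_L$ such that for $k\le k_D$ all BdG frequencies are real, for all $q$ and $q_\perp$.

(3) Every stripe with $k_D<k\le K$ is dynamically unstable, already at $q_\perp=0$. The instability starts at the zone edge $q=\xi$ with a purely imaginary frequency, so it doubles the period.

(4) The threshold is given by Eq.~(\ref{main}). With $z=2/(3+4\chi)$,
\begin{align}
\Gamma&=\frac{4c^2\chi}{3+4\chi},\nonumber\\
B&=\frac92c^4z^3+\Big(c^2-\frac{33}{8}c^4\Big)z^2+\Big(\frac12-c^2-\frac{c^4}{2}\Big)z-\frac{5+c^2+5c^4}{18}
-\frac{1+4c^2}{36}\Big[\frac{9c^4}{\chi}+\frac{(2+3c^2)^2}{2+\chi}\Big].
\label{B0}
\end{align}

We now prove (1)--(3), using $\delta=0$ only in the last step. Property (4) is derived in Sec.~\ref{det}. In these proofs $q$ is measured in units of $\xi$, so the Brillouin zone is $0\le q<2$.

\emph{The uncoupled spectrum.} At $\Omega=0$ and $0<q<2$, the slow branch has frequencies $k(q+2m)\pm\epsilon(q+2m)$, where the sign is that of the norm. The positive-norm frequencies of the fast branch are strictly higher, and its negative-norm frequencies strictly lower.

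For $p\geq0$ we have $\epsilon(p+2)\ge\epsilon(p)+\epsilon(2)>\epsilon(p)+2k$. The lowest positive-norm frequency and the highest negative-norm frequency therefore have $m=0$ or $m=-1$. With $q'=2-q$, the four possible differences between them are $2\epsilon(q)$, $2\epsilon(q')$ and $\epsilon(q)+\epsilon(q')\pm2k$. By Eq.~(\ref{block}), $L-\omega_0\tau$ is positive definite for some $\omega_0$ exactly when
\begin{equation}
\Delta_0(k,q)=\tfrac12[\epsilon(q)+\epsilon(q')]-k>0 .
\end{equation}
The function $\Delta_0$ is strictly convex in $q$, with minimum $k_0-k$ at $q=1$.

For $k_0\le k\le K$ the crossing curve $\Delta_0=0$ stays away from $q=0$ and $q=2$. On this curve exactly two modes share a frequency $\omega$. The operator $L-\omega\tau$ is nonnegative there, and these two modes span its kernel. They are
\begin{equation}
\Phi_+^0:\ (a,h)=\Big(\frac{q'}{2},\gamma'\Big)\bm e\,e^{-iq'x},\qquad
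\Phi_-^0:\ (a,h)=\Big(\frac q2,-\gamma\Big)\bm e\,e^{iqx},
\label{modes}
\end{equation}
where $\gamma=\epsilon(q)/q$ and $\gamma'=\epsilon(q')/q'$. Their norms are $2\epsilon(q')$ and $-2\epsilon(q)$.

Strict positivity survives a small perturbation, uniformly on compact sets of $(k,q)$. The shift test therefore proves stability on any compact set with $\Delta_0>0$ and $0<q<2$. It remains to treat long waves and the crossing.

\emph{Long waves.} Split $(a,h)$ into its Fourier component of momentum $q$ and the remainder. On the remainder, $L-\omega\tau$ is positive definite at $\Omega=q=\omega=0$, and hence nearby. Eliminating the remainder leaves a $4\times4$ Schur complement $\mathcal F(q,\omega)$. It is analytic in all parameters, and it is real because the $f_j$ have real Fourier coefficients. The symmetry $\mathcal K$ makes the blocks $\mathcal F_{aa}$ and $\mathcal F_{hh}$ even under $(q,\omega)\to(-q,-\omega)$, and $\mathcal F_{ah}$ odd.

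At $q=\omega=0$ there are two exact zero modes. Before rescaling, a phase rotation has $w_j=i$. A translation has $w_j=\psi_j'/\psi_j$, so that $\langle a_j\rangle=0$ and $\langle b_j\rangle=k\mp\xi$. The averages of these two modes span the $h$ plane. Thus $\mathcal F_{hh}(0,0)=0$ for every small $\Omega$.

Along a line $\omega=uq$, it follows that $\mathcal F_{ah}=O(q)$ and $\mathcal F_{hh}=O(q^2)$. Therefore
\begin{equation}
\mathcal F(q,uq)=\begin{pmatrix}1&0\\0&q\end{pmatrix}\tilde{\mathcal F}\begin{pmatrix}1&0\\0&q\end{pmatrix},\qquad
\tilde{\mathcal F}=\begin{pmatrix}2\mathcal G+q^2/2&k-u\\k-u&1/2\end{pmatrix}+O(\Omega^2).
\label{long}
\end{equation}
The matrix $\tilde{\mathcal F}$ is analytic and even in both $q$ and $\Omega$, so the error is uniform as $q\to0$. For $u=k$ it is positive definite. The shift test then gives real frequencies for $|q|\le q_0$ and all $k\le K$, with $q_0>0$ independent of $\Omega$.

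The choice $u=0$ proves (1). Eliminating $h$ from $\tilde{\mathcal F}$ leaves $2(\mathcal G+q^2/4-k^2)+O(\Omega^2)$. For $k$ near $c$, its lowest eigenvalue is simple, increases with $q^2$ and decreases with $k$. It therefore first changes sign at $q\to0$ and $k=k_L=c+O(\Omega^2)$, and it stays negative there for larger $k$. For $q_0\le q\le2-q_0$ and $k$ below or near $c$, Eq.~(\ref{block}) shows that $L(q)>0$.

\emph{The crossing.} Near the crossing curve, the spectral projector $P$ of $\tau L$ onto the two colliding eigenvalues is real and analytic in $(k,q,\Omega)$~\cite{Kato}. Normalize $\Phi_\pm^0$ to norms $\pm1$, and let $\mathcal N$ be the Gram matrix of $P\Phi_\pm^0$ with respect to $\tau$. Then
\begin{equation}
(\Phi_+,\Phi_-)=(P\Phi_+^0,P\Phi_-^0)(\sigma_z\mathcal N)^{-1/2}
\end{equation}
is a $\tau$-orthonormal basis of the range of $P$. In this basis,
\begin{equation}
L=\begin{pmatrix}\Delta+\bar\omega&M\\M&\Delta-\bar\omega\end{pmatrix},\qquad
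\omega=\bar\omega\pm\sqrt{\Delta^2-M^2}.
\label{two}
\end{equation}
This reduction is exact. The functions $\Delta$, $M$ and $\bar\omega$ are real and analytic, and $\Delta=\Delta_0$ and $M=0$ at $\Omega=0$. Since $\mathcal K$ exchanges $\Phi_+(q)$ and $\Phi_-(2-q)$, both $\Delta$ and $M$ are even about $q=1$, and $\bar\omega$ is odd.

Near $(k,q)=(k_0,1)$, each of the functions $\Delta\pm M$ is strictly convex in $q$ and decreasing in $k$, because $\Delta_0$ is. By evenness, each has its minimum at $q=1$. We define $k_D$ as the smaller of the two zeros in $k$ of $\Delta\pm M$ at $q=1$. Then $k_D=k_0+O(\Omega)>k_L$.

For $k\le k_D$ we have $\Delta\ge|M|$ throughout this neighborhood, so $L-\bar\omega\tau\ge0$ on the range of $P$. On the range of $1-P$ this operator is positive definite at the unperturbed crossing, and hence nearby. The two ranges are orthogonal with respect to both $L$ and $\tau$, so the shift test applies. Together with the two previous steps, this proves (2).

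Now let $k>k_D$, and suppose that $M\ne0$ near the crossing. For $k$ close to $k_0$, we have $\Delta<|M|$ at $q=1$ and $\Delta>|M|$ at the edge of the neighborhood. For larger $k$, $\Delta$ changes sign across the crossing curve. In both cases some $q$ has $|\Delta|<|M|$, and Eq.~(\ref{two}) gives a growing mode. Just above $k_D$ this happens at $q=1$, where $\bar\omega=0$. Property (3) thus follows once we show that $M\neq0$.

\emph{The pair amplitude.} On the crossing curve, $M=(\Phi_+,[L-\omega\tau]\Phi_-)$, and the unperturbed operator annihilates $\Phi_\pm^0$. Changes of order $\Omega$ in the two vectors therefore affect $M$ only at order $\Omega^2$. We may thus insert Eq.~(\ref{modes}) into Eq.~(\ref{Q}) and the norm. This gives
\begin{equation}
M=\frac{\Omega\,m(k)}{\sqrt{\epsilon(q)\epsilon(q')}}+O(\Omega^2),
\label{rate}
\end{equation}
where, with $c^2C=\gamma\gamma'-qq'/4$,
\begin{equation}
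4m=\big[qq'c^2(C+2)+\omega(q'\gamma-q\gamma')\big]\bm e\cdot\bm r-\tfrac12(q-q')(q'\gamma-q\gamma')\,\bm e\cdot\bm\eta+c^2C\,\bm e\cdot\bm s .
\end{equation}
The first bracket comes from the kinetic energy, the interaction and the norm. The other two terms come from $J_j$ and $R$. The term in $I$ vanishes because both modes have the same polarization $\bm e$.

To simplify $m$, put $q=2c\sinh\alpha$, $q'=2c\sinh\alpha'$ and $S=\cosh(\alpha+\alpha')$. Then $C=\cosh(\alpha-\alpha')\ge1$. The conditions $q+q'=2$ and $\Delta_0=0$ become $c^2(S-1)(C+1)=1$ and $k=c^2C\sinh(\alpha+\alpha')$. Writing $Y=\sinh(\alpha-\alpha')$, they imply
\begin{align}
&qq'=2c^2(S-C),\qquad q'\gamma-q\gamma'=-2c^2Y,\qquad q-q'=\frac{2kY}{C},\nonumber\\
&\omega=-\frac{c^2(S-C)Y}{C+1},\qquad 1+c^2-k^2=\frac{c^2(2C+1)(S-C)}{C+1}.
\end{align}
Substitution yields
\begin{equation}
m(k)=\frac{c^2}{4}\,\bm e\cdot\Big[2(C+1)(1+c^2-k^2)\,\bm r+2k\Big(C-\frac1C\Big)\bm\eta+C\bm s\Big].
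\label{m}
\end{equation}

Finally we use $\delta=0$. Then $\bm e=(1,-1)/\sqrt2$, and Eq.~(\ref{first}) gives
\begin{equation}
\bm r=-\frac{\bm e}{2(1+c_+^2-k^2)}+\frac{k\,\tilde{\bm e}}{2(1+c^2-k^2)},\qquad \bm\eta=-\frac{\tilde{\bm e}}2,\qquad \bm s=2\bm e .
\label{sym}
\end{equation}
Hence
\begin{equation}
m(k)=\frac{c^2}{4}\Big[2C-(C+1)\frac{1+c^2-k^2}{1+c_+^2-k^2}\Big]>0,
\end{equation}
because $C\ge1$ and the fraction lies strictly between $0$ and $1$. The first term is direct pair creation by the Raman field. The second is mediated by the density modulation, and it reduces the first without ever canceling it. This completes the proof of (3).

For $g_{12}<0$ the slow mode is the density mode. Equation~(\ref{m}) then gives $m=-c^2(C+1)/4\neq0$, so (1)--(3) hold in that case too.

\section{Critical supercurrent with the detuning}
\label{det}

The proofs of (1) and (2) apply unchanged for $\delta\ne0$. The proof of (3) applies outside fixed, arbitrarily small neighborhoods of the zeros of $m(k)$, if there are any. At the zone edge $C=1$, and
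\begin{equation}
2m(k_0)=\Gamma\equiv\frac{c^2}{2}\,\bm e\cdot(3\bm r+\bm s)\Big|_{k=k_0}.
\label{Gamma}
\end{equation}
If $\Gamma\ne0$, then $k_D$ is the exact onset of instability, and the analytic function $m(k)$ has at most finitely many zeros in $[k_0,K]$. If $\Gamma=0$, we claim only stability up to $k_D$.

We now calculate $k_D$. By Eq.~(\ref{two}), it is the first value of $k$ near $k_0$ at which $L$ has a zero mode at the zone edge. Such a mode can be chosen with real antiperiodic $a$ and $b$. Reflection symmetry splits these functions into two classes, which are exchanged by $\Omega\to-\Omega$. It therefore suffices to consider
\begin{equation}
\bm a=\sum_{p=1,3,\dots}\bm X_p\cos p\xi x,\qquad
\bm b=\sum_{p=1,3,\dots}\Big(\bm Z_p-\frac{2k_0}{p}\bm X_p\Big)\sin p\xi x .
\end{equation}
At $\Omega=0$ and $k=k_0$, Eq.~(\ref{Q}) becomes
\begin{equation}
Q_0=\sum_p\Big[\bm X_p\cdot\Big(\frac{p^2-1}{4}+\mathcal G-c^2\Big)\bm X_p+\frac{p^2}{4}|\bm Z_p|^2\Big].
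\end{equation}
Its only null vector is $\bm X_1=\bm e$, with all other amplitudes zero. The term of first order in $\Omega$ is $\Omega Q_1$, where
\begin{align}
Q_1=\Big\langle\cos2x\Big\{&\sum_j\Big[\frac{r_j}{2}(a_j'^2+b_j'^2)+\eta_j(a_jb_j'-b_ja_j')\Big]+2\sum_{jl}\mathcal G_{jl}(r_j+r_l)a_ja_l\nonumber\\
&-\frac\kappa2\big[(\bm d\cdot\bm a)^2+(\bm d\cdot\bm b)^2\big]\Big\}-\sin2x\,(a_1b_2-a_2b_1)\Big\rangle .
\end{align}
On the null vector, $Q_1=\Gamma$. It couples the null vector to the other amplitudes through $\sum_{p=1,3}(\bm F_p\cdot\bm X_p+\bm G_p\cdot\bm Z_p)$. Taking the trigonometric averages gives
\begin{align}
\bm F_1&=(2c^2+\mathcal G)\bm r+c^2\bm s,&
\bm G_1&=-\frac{k_0}{2}(\bm r+\bm s)-\frac{\tilde{\bm e}}4,\nonumber\\
\bm F_3&=(1+2c^2+\mathcal G)\bm r-\frac{8k_0}{3}\bm\eta-\frac{1+c^2}{3}\bm s+\frac{2k_0}{3}\tilde{\bm e},&
\bm G_3&=-\frac{3k_0}{2}\bm r+\bm\eta+\frac{k_0}{2}\bm s-\frac{\tilde{\bm e}}4 .
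\end{align}

The second-order part of $Q$ is needed only on the null vector. There the second harmonics of Eq.~(\ref{expansion}) average to zero. The mean currents enter through the velocity $v=\sum_je_j^2\langle J_j\rangle/\langle\rho_j\rangle$. We fix $\bm e\cdot\bm X_1=1$ and eliminate all other amplitudes by completing squares. The zero-mode condition becomes
\begin{equation}
v^2=\frac{\xi^2}{4}+c^2+\Gamma\Omega+\Big(\beta+c^2\sum_j\frac{e_j^2\nu_j}{n_j}\Big)\Omega^2+O(\Omega^3),
\label{v}
\end{equation}
where
\begin{align}
\beta={}&\frac12\bm r\cdot\mathcal G\bm r-\frac{1+4k_0^2}{4\kappa}R_2\,\bm e\cdot\bm s\nonumber\\
&-|\bm G_1|^2-\frac{|\bm G_3|^2}{9}-\frac{(\tilde{\bm e}\cdot\bm F_1)^2}{4(c_+^2-c^2)}-\frac14\bm F_3\cdot(2+\mathcal G-c^2)^{-1}\bm F_3\nonumber\\
&+\frac\Gamma2\,\bm e\cdot(\bm r+\bm s)+\frac{3c^2\Gamma}{4k_0}\,\bm e\cdot\partial_k\bm r .
\label{beta}
\end{align}
All coefficients are evaluated at $k=k_0$.

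The first line of Eq.~(\ref{beta}) comes from the averages of $\rho_j\rho_l$ and $R$. The second line comes from the elimination. The third line is due to the first-order shift $k-k_0=\Omega\Gamma/(2k_0)$, which has two effects. It adds $(k-k_0)\bm e$ to $\Omega\bm G_1$, producing the cross term $-2\Omega(k-k_0)\bm e\cdot\bm G_1$. It also changes $\bm r$ in the first-order term.

The other reflection class has $-\Gamma\Omega$ in Eq.~(\ref{v}). Taking the smaller root and using Eq.~(\ref{second}) for $v$, we obtain Eq.~(\ref{main}) with $\Gamma$ from Eq.~(\ref{Gamma}) and
\begin{equation}
B=\beta+\sum_je_j^2\Big[\frac{c^2\nu_j}{n_j}-2k_0(r_j\varphi_j\mp\zeta)\Big].
\label{B}
\end{equation}
For $\delta=0$ the terms in $\nu_j$ and $\zeta$ cancel. Equation~(\ref{sym}) gives $\bm r=-z\bm e+(2k_0/3)\tilde{\bm e}$ and $\bm e\cdot\partial_k\bm r=-4k_0z^2$, and Eq.~(\ref{second}) gives $R_2=-(1+2z+4k_0^2/3)/8$. Collecting powers of $z$ yields Eq.~(\ref{B0}), which proves (4).

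Table~\ref{tab} evaluates these formulas for the parameters of Ref.~\cite{Lyu}. We have not shown that $\Omega=0.4$ lies below $\Omega_0$, so the comparison tests the truncated series. With no adjustable parameter, the series reproduces the three thresholds, including the asymmetry between the two flow directions.

\begin{table}[h]
\caption{Thresholds in $|k|$ for $n_0g=0.5$, $n_0g_{12}=0.2$, $\Omega=0.4$ and $\xi=0.98$. The numerical values and the plane-wave estimates are quoted from Ref.~\cite{Lyu}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $c$ & $k_L$, numerical & $|\Gamma|$ & $B$ & $k_D$, Eq.~(\ref{main}) & $k_D$, numerical & $k_D$, plane wave\\
\hline
$\delta=0$ & 0.387 & 0.38 & 0.032 & $-0.250$ & 0.581 & 0.58 & 0.47\\
$\delta=0.1$, $k>0$ & 0.352 & 0.35 & 0.070 & $-0.024$ & 0.577 & 0.58 & 0.42\\
$\delta=0.1$, $k<0$ & 0.352 & 0.33 & 0.096 & $-0.434$ & 0.506 & 0.52 & 0.52
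\end{tabular}
\end{ruledtabular}
\end{table}

\section{Bound on the supercurrent at arbitrary Raman coupling}
\label{any}

Period doubling also limits the current outside the perturbative regime. Consider any stripe of the form~(\ref{stripe}), with no restriction on the parameters. For real weights $y_1$ and $y_2$, define
\begin{equation}
T=\xi^2\sum_jy_j^2\langle\rho_j\rangle-(y_1-y_2)^2\langle R\rangle,\qquad
W=\sum_{jl}g_{jl}\langle\rho_j\rho_l\rangle y_jy_l .
\end{equation}
If
\begin{equation}
4\xi^2\Big(\sum_jy_j^2\langle J_j\rangle\Big)^2>T(T+4W),
\label{bound}
\end{equation}
then $L$ has a negative eigenvalue at the zone edge. If, in addition, the lowest eigenvalue there is simple, the stripe is dynamically unstable in two and three dimensions.

For the first statement, insert $w_j=y_j[A\cos\xi(x-x_0)+iA'\sin\xi(x-x_0)]$ into Eq.~(\ref{Q}) and average over $x_0$. The result is
\begin{equation}
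\frac T4(A^2+A'^2)+WA^2+\xi AA'\sum_jy_j^2\langle J_j\rangle .
\end{equation}
Under condition~(\ref{bound}) this form takes negative values, so $Q<0$ for some $x_0$.

The second statement is a version of the transverse-instability criterion of Rousset and Tzvetkov~\cite{RT}, and we include its short proof. Let $\Lambda(\omega)$ be the eigenvalue of $L-\omega\tau$ that continues the lowest one, with eigenvector $\Phi$ at $\omega=0$. It is analytic near $\omega=0$, and it is even by the symmetry $\mathcal K$. Hence $(\Phi,\tau\Phi)=0$, so $\tau\Phi$ is a nonzero combination of higher eigenvectors. Second-order perturbation theory then gives $\Lambda''(0)<0$. For small real $\sigma$, $\Lambda(i\sigma)$ is real and negative. Equation~(\ref{bdg}) therefore has the solution $\omega=i\sigma$ at $q_\perp^2=-2\Lambda(i\sigma)$.

For $y_1=y_2$ the Raman term drops out, and Eq.~(\ref{bound}) reads $(J/n_0)^2>\xi^2/4+2E_{\rm int}/N$, where $E_{\rm int}/N$ is the interaction energy per atom. For $y_j=e_j/\sqrt{n_j}$ and $\Omega\to0$ it becomes $k>k_0$. The bound is thus attained at weak coupling.

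\section{Experimental considerations}
\label{exp}

Current-carrying stripes could be prepared by accelerating the ground state, as proposed in Ref.~\cite{Lyu}. Our results suggest three tests. First, the stripe has momentum peaks at $k+(2m+1)\xi$, and just above $k_D$ new peaks should grow midway between them. Second, the threshold moves with the spin sound velocity according to Eq.~(\ref{main}), which can be checked in mixtures with tunable interactions~\cite{Hirthe}. Third, for fixed $k>k_0$ the growth rate of the resonant pair is $|M|$ in Eq.~(\ref{rate}). At the zone edge it reaches $\Omega|\Gamma|/(2k_0)$ to leading order. This is about $0.01$ in recoil units for the first row of Table~\ref{tab}.

The threshold is the same in a strictly one-dimensional gas and in a transversely uniform one. We have not treated a nonuniform transverse profile.

\section{Conclusions}
\label{concl}

At weak Raman coupling, a current-carrying stripe loses its energetic stability at the slow sound velocity, but it remains dynamically stable in every dimension up to the quasimomentum $k_D$ of Eq.~(\ref{main}). There it becomes unstable to period doubling by phonon pair creation. Without detuning, it is unstable for all larger $k$ up to any fixed distance from the one-phonon resonance. With detuning and $\Gamma\neq0$, the same holds away from finitely many values of $k$.

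These statements concern linear stability within GP theory. We have not estimated $\Omega_0$, and our proof is not uniform as $c\to0$ or $c_+-c\to0$. The end of the family at finite $\Omega$, reported at $|k|=0.78$ in Ref.~\cite{Lyu}, lies outside the expansion. At larger $\Omega$ we have only the bound of Sec.~\ref{any}, and it remains open when a long-wave instability takes over from period doubling.

\end{document}
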